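\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\TT}{\mathbf T}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Uniform stability of the inverse Sturm--Liouville problem\\[0.2cm] on graphs with arbitrarily many cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
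\end{center}

\vspace{0.4cm}

{\bf Abstract.} We study the recovery of a Sturm--Liouville potential on a compact graph from the Weyl matrix at a few vertices. On a simple 2-connected graph with vertex degrees at least three, any two vertices suffice. For rationally independent edge lengths, we prove that this matrix, supplemented by one scalar function on one edge of each cycle, determines the potential with a Lipschitz estimate that is uniform on $L_2$-balls. The estimate survives small changes of the lengths, so it holds on an open set of full measure. If one cycle is left without a supplementary function, there is no uniform estimate with any modulus of continuity. The Weyl matrix alone determines every non-resonant potential, and it determines edgewise symmetric potentials with uniform Lipschitz stability.

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph without loops and multiple edges, $|E|\ge2$. We identify an edge $e=uv$ with a segment $[0,T_e]$, where $x=0$ corresponds to $u$. Consider the equations
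\begin{equation}\label{eq}
-y_e''+q_e(x)y_e=\la y_e,\quad x\in(0,T_e),\quad e\in E,
\end{equation}
with real $q_e\in L_2(0,T_e)$ and the standard matching conditions
\begin{equation}\label{mc}
y\text{ is continuous at }v,\qquad \sum_{e\ni v}\partial y_e(v)=0,\qquad v\in V.
\end{equation}
Here $\partial$ is the derivative directed into the edge. The graph is observed at a set $B\subset V$ such that:
\begin{itemize}
\item[(G1)] every edge lies on a simple path joining two distinct vertices of $B$;
\item[(G2)] every vertex outside $B$ has degree at least three.
\end{itemize}
If $G$ is 2-connected with minimum degree at least three, then any two vertices form such a set. Every compact connected metric graph can be brought to this form by adding observation points. The Weyl matrix is $M(\la)=[M_{ab}(\la)]_{a,b\in B}$, where $M_{ab}$ is the Green function of \eqref{eq}--\eqref{mc} at the points $a,b$. This paper is concerned with the stability of recovering $q=\{q_e\}$ from $M$.

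Uniqueness on trees was established in \cite{Bel,BW,Yur05}. The known results for graphs with cycles use data whose amount grows with the graph. Yurko \cite{Yur10} treated arbitrary compact graphs by adding spectra attached to interior edges. Kurasov \cite[Ch.~21--23]{Kur} either varies magnetic fluxes or assumes that the observation vertices cut the graph into trees. Avdonin and Edward \cite{AE} use an interior observation on a ring. On lattices, symmetric potentials are recovered from the Dirichlet-to-Neumann map of the whole boundary \cite{ABE,WYB}. Rational independence of the lengths is a standard assumption in the recovery of the graph itself \cite{GS,KN,KS}; see \cite{Kap} for a recent overview and for commensurable lengths.

Uniform stability on an interval is due to Savchuk and Shkalikov \cite{SS}. Our starting point is the paper of Bondarenko \cite{B1} on a star with a loop. It proves local stability on the whole graph and uniform stability on the boundary edges, and it points out that no approach to stability is available for graphs of arbitrary structure. Uniform estimates were later obtained for trees \cite{B2} and stars \cite{CB,Kuz}. These works recover the edges one after another, starting from the boundary. Such a procedure cannot even start on a 2-connected graph observed at two vertices.

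We prove uniform Lipschitz stability for all graphs satisfying (G1)--(G2), and we determine exactly where supplementary data are needed for it. The proof treats all edges at once. At high energies the problem becomes linear, and its coefficients are rational in the variables $z_e=\exp(i\sqrt\la\,T_e)$. We solve this algebraic problem by letting the variables pass from $\infty$ to $0$ in a suitable order. The main obstacle comes from vertices of even degree, which degenerate when exactly half of their edges have passed. This is the balanced-vertex effect of Davies and Pushnitski \cite{DP}. To return to entire functions, we use a F{\o}lner-type dimension count (compare \cite{Elek}) and limits of translates, as in the method of limit operators \cite{RRS}.

Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:sched} constructs the order of the edges. Section~\ref{sec:alg} solves the algebraic problem, and Section~\ref{sec:entire} transfers the solution to entire functions. Uniqueness and stability are proved in Sections~\ref{sec:uniq} and~\ref{sec:stab}.

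\smallskip

We use the following notation, mostly taken from \cite{B1}:
\begin{itemize}
\item $\la=\rho^2$, $T=(T_e)_{e\in E}$, $\TT=\sum_e T_e$, and $\|q\|$ is the norm in $L_2(G)$.
\item $B_Q$ is the set of real potentials with $\int_0^{T_e}q_e\,dx=0$ and $\|q_e\|\le Q$ for all $e$.
\item If $\beta$ is an object related to $q$, then $\tilde\beta$ is the same object for $\tilde q$, and $\hat\beta=\beta-\tilde\beta$.
\item $PW(l)$ is the space of Fourier transforms of functions from $L_2(-l,l)$.
\item A dot denotes a first variation. The letter $C$ without an index denotes various constants.
\end{itemize}

\section{Main results}\label{sec:main}

Let $C_e(x,\la)$ and $S_e(x,\la)$ solve \eqref{eq} with $C_e=S_e'=1$, $C_e'=S_e=0$ at $x=0$. If $x$ is omitted, then $x=T_e$. Put
$$
H_e(\la):=C_e(\la)-S_e'(\la).
$$
This is the analogue of the function whose signs supplement the spectra in \cite{B1}. It vanishes if $q_e$ is symmetric, that is, $q_e(x)=q_e(T_e-x)$. Fix a set $E_0\subset E$.

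\begin{ip}
Given $M(\la)$ and $H_e(\la)$ for $e\in E_0$, find $q$.
\end{ip}

We measure the distance between the data by
$$
\delta:=\|\rho^2\hat M(\rho^2)\|_{L_2(\bR+i\tau)}+\sum_{e\in E_0}\|\rho\hat H_e(\rho^2)\|_{L_2(\bR)},
$$
where $\tau\ge1$ is fixed and sufficiently large in terms of $Q$, $G$ and $T$. Conditions (G1)--(G2) are assumed throughout.

\begin{thm}\label{thm:stab}
Let the lengths $T_e$ be rationally independent, and let $E_0$ contain an edge of every cycle of $G$. For every $Q>0$, there is a constant $C$ such that
\begin{equation}\label{main}
C^{-1}\delta\le\|q-\tilde q\|\le C\delta\qquad\text{for all }q,\tilde q\in B_Q.
\end{equation}
Moreover, \eqref{main} holds with the same $\tau$ and $C$ for all length vectors in a neighborhood of $T$.
\end{thm}

No Diophantine condition is imposed. For each $Q$, the estimate holds on an open set of length vectors of full measure, and this set contains commensurable vectors. The condition on $E_0$ is necessary in a strong sense.

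\begin{thm}\label{thm:unst}
Let the lengths be arbitrary, and let some cycle have no edge in $E_0$. For every $Q>0$, there are $q_n\in B_Q$ such that $\inf_n\|q_n\|>0$, while $\delta\to0$ for the pairs $(q_n,0)$.
\end{thm}

Thus uniform stability requires exactly $|E|-|V|+1$ of the functions $H_e$. Uniqueness requires much less. Call a cycle \emph{resonant} for $q$ if the functions $S_e(\la)$ of all its edges have a common zero.

\begin{thm}\label{thm:uniq}
Let the lengths be rationally independent, and let $q,\tilde q$ be any real potentials in $L_2(G)$ with $M=\tilde M$. Then their Green functions coincide at all pairs of vertices, and $S_e=\tilde S_e$ for all $e$. If every cycle resonant for $q$ contains an edge with $H_e=\tilde H_e$, then $q=\tilde q$. In particular, $M$ alone determines every potential without resonant cycles.
\end{thm}

The next statement is immediate from Theorem~\ref{thm:stab}.

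\begin{cor}
Under the hypotheses of Theorem~\ref{thm:stab}, let $q,\tilde q\in B_Q$ be both symmetric, or be equal, on each edge of $E_0$. Then $\|q-\tilde q\|\le C\|\rho^2\hat M(\rho^2)\|_{L_2(\bR+i\tau)}$.
\end{cor}

\begin{remark}
Let $B=\{a,b\}$, and let $\Delta$ be the characteristic function of \eqref{eq}--\eqref{mc}. Then $\Delta M_{aa}$ and $\Delta M_{bb}$ are the characteristic functions for the Dirichlet condition at $a$ and at $b$, and $\Delta(M_{aa}+M_{bb}-2M_{ab})$ is that of the graph with $a$ and $b$ glued. So four spectra determine $M$, whatever the size of the graph.
\end{remark}

Our proof is by compactness and gives no explicit value of $C$. The results do not contain those of \cite{B1,B2}, where the lengths are arbitrary and a loop or one leaf is unobserved.

\section{Preliminaries}\label{sec:prelim}

Introduce the transfer matrices
$$
X_e(\rho)=\begin{pmatrix}c_e&s_e\\ r_e&d_e\end{pmatrix}:=\begin{pmatrix}C_e&\rho S_e\\ \rho^{-1}C_e'&S_e'\end{pmatrix},\qquad X=(X_e)\in SL_2(\bC)^E .
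$$
The functions $c_e,s_e,d_e$ are entire and are $O(e^{T_e|\im\rho|})$. Uniformly for bounded potentials,
\begin{equation}\label{asym}
X_e(\rho)=\begin{pmatrix}\cos\rho T_e&\sin\rho T_e\\-\sin\rho T_e&\cos\rho T_e\end{pmatrix}+O(|\rho|^{-1}e^{T_e|\im\rho|}),\quad|\rho|\to\infty .
\end{equation}

\begin{lem}\label{lem:edge}
For $q,\tilde q\in B_Q$, the entries of $\rho\hat X_e$ belong to $PW(T_e)$, and
$$
\|\rho\hat X_e\|_{L_2(\bR)}\le C\|\hat q_e\|,\qquad \|\hat q_e\|\le C\bigl(\|\rho\hat s_e\|_{L_2(\bR)}+\|\rho\hat d_e\|_{L_2(\bR)}\bigr).
$$
The constant is locally uniform in $T_e$.
\end{lem}

\begin{proof}
The first two assertions are \cite[Proposition~3.1 and Lemma~3.4]{B1}; rescaling gives uniformity in $T_e$. The transformation operators \cite{FY} yield
$$
2\rho^2S_e(x,\la)\tilde S_e(x,\la)=1-\cos2\rho x-\int_0^xW(x,t)\cos2\rho t\,dt,\qquad |W|\le C.
$$
Insert this into the identity $\int_0^{T_e}\hat q_eS_e\tilde S_e\,dx=\hat S_e'\tilde S_e-\hat S_e\tilde S_e'$. Since $\hat q_e$ has zero mean, Plancherel's theorem bounds the $L_2$-norm of $\hat q_e(t)+\int_t^{T_e}W(x,t)\hat q_e(x)\,dx$ by the required quantity. This Volterra operator has a uniformly bounded inverse.
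\end{proof}

For $X\in SL_2(\bC)^E$ and $e=uv$, place the matrix
$$
A_e=\frac1{s_e}\begin{pmatrix}c_e&-1\\-1&d_e\end{pmatrix}
$$
in the rows and columns $u,v$ of a $V\times V$ matrix, and denote its diagonal entries by $A_{e,u}$ and $A_{e,v}$. Put $A=\sum_eA_e$ and $R=(A^{-1})_{BB}$. A continuous solution of \eqref{eq} satisfies $\rho(Ay)_v=-\sum_{e\ni v}\partial y_e(v)$. Hence $(\rho A)^{-1}$ is the Green function at the vertices, and $M=R/\rho$. Each $-\rho A_{e,v}$ is a Weyl function of the edge $e$, so it is a Herglotz function of $\la$. We choose $\tau$ so that, for $\pm\im\rho\ge\tau$, the matrices $A_e$ are close to $\mp i$ times the identity. Then $A^{-1}$ is bounded there, and Lemma~\ref{lem:edge} gives the left inequality in \eqref{main}.

\smallskip

\textit{Gauge transformations.} Take numbers $t_v\ne0$ and $\kappa_{e,v}$ with $t_b=1$ for $b\in B$ and $\sum_{e\ni v}\kappa_{e,v}=0$ for $v\in V$. The transformation
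\begin{equation}\label{gauge}
X_e\mapsto\begin{pmatrix}t_v^{-1}&0\\ \kappa_{e,v}&t_v\end{pmatrix}X_e\begin{pmatrix}t_u&0\\ \kappa_{e,u}&t_u^{-1}\end{pmatrix}
\end{equation}
replaces $A$ by $tAt$, where $t=\diag(t_v)$. It preserves $R$ and the vector $I(X)$ with the components
$$
I_e=s_e^2A_{uu}A_{vv}\quad(e=uv\in E),\qquad I_b=A_{bb}\quad(b\in B).
$$
Its infinitesimal form $\dot X=\Gamma\gamma$ is
\begin{equation}\label{Gam}
\begin{aligned}
\dot c_e&=(D_u-D_v)c_e+\kappa_{e,u}s_e,&\quad \dot s_e&=-(D_u+D_v)s_e,\\
\dot d_e&=(D_v-D_u)d_e+\kappa_{e,v}s_e,&\quad \dot r_e&=(D_u+D_v)r_e+\kappa_{e,u}d_e+\kappa_{e,v}c_e.
\end{aligned}
\end{equation}
Here $\gamma=(D,\kappa)$ runs over the space given by $D|_B=0$ and $\sum_{e\ni v}\kappa_{e,v}=0$. Its dimension is $2|E|-|B|$.

The function $J(X):=\prod_es_e^3\prod_vA_{vv}$ is a polynomial, homogeneous of degree three in each $X_e$. Where $J\ne0$, let $\chi=L\dot X$ be the componentwise variation of $\log I$. Thus, with
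\begin{equation}\label{coord}
D_v:=\frac{\dot A_{vv}}{2A_{vv}},\qquad \kappa_{e,v}:=\dot A_{e,v}-2D_vA_{e,v},
\end{equation}
we have $\chi_e=2(\dot s_e/s_e+D_u+D_v)$ and $\chi_b=2D_b$. The numbers $\dot A_{e,u}$, $\dot A_{e,v}$, $\dot s_e/s_e$ are coordinates of the tangent vector $\dot X_e$. Therefore $L$ is onto, and $L\dot X=0$ exactly when $\dot X=\Gamma\gamma$ with $\gamma$ given by \eqref{coord}. In particular, $\dot R=\mathcal NL\dot X$ with a rational matrix $\mathcal N$.

\begin{lem}\label{lem:free}
Let $\Gamma\gamma=0$ at some $X\in SL_2(\bC)^E$, and let $\gamma\ne0$. Then $D=0$, and there is a cycle on every edge of which $s_e=0$, $\kappa_{e,u}\neq0$ and $\kappa_{e,u}d_e+\kappa_{e,v}c_e=0$.
\end{lem}

\begin{proof}
By \eqref{Gam}, $D_u=-D_v$ if $s_e\ne0$, and $D_u=D_v$ if $s_e=0$. Hence $|D_v|$ is constant, and so it is zero. If $s_e\ne0$, then $\kappa_{e,u}=\kappa_{e,v}=0$. If $s_e=0$, these two numbers vanish only together. The sum of the $\kappa_{e,v}$ at each vertex is zero, so the edges with $\kappa\ne0$ form a subgraph without vertices of degree one. It contains a cycle.
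\end{proof}

For a pair of potentials, we measure the failure of gauge equivalence by the vector
$$
Y(\rho):=J(X)J(\tilde X)\bigl(1-I(\tilde X)/I(X)\bigr),
$$
where the division is componentwise. Each $A_{vv}\prod_{e\ni v}s_e$ is a polynomial, and $G$ is simple. Hence $Y$ is a polynomial in the entries $c,s,d$ of $X$ and $\tilde X$, homogeneous of degree six in those of each edge. It vanishes for $X=\tilde X$, and its linearization there is $J^2L$. So $Y$ is entire and $|Y(\rho)|\le Ce^{6\TT|\im\rho|}$.

\smallskip

\textit{Free matrices.} For $z\in(\bC^*)^E$, define $X^0(z)$ by
$$
c_e=d_e=\frac{z_e+z_e^{-1}}2,\qquad s_e=-r_e=\frac{z_e-z_e^{-1}}{2i}.
$$
Tangent vectors at $X^0(z)$ have the coordinates $(\theta_e,f_e^+,f_e^-)_{e\in E}$ defined by
$$
\dot c_e,\ \dot d_e=-\theta_es_e\pm\tfrac i2(f_e^+-f_e^-),\qquad \dot s_e,\ \dot r_e=\pm\theta_ec_e+\tfrac12(f_e^++f_e^-).
$$
For the vector $y$ with $y_u=a+bz_e$ and $y_v=az_e+b$, a direct computation gives
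\begin{equation}\label{form}
y^{\top}\dot A_ey=2z_e\bigl(f_e^+a^2+f_e^-b^2-2\theta_eab\bigr).
\end{equation}
If $\dot X=\Gamma\gamma$ with a constant $\gamma$, then $\theta_e$ is constant and $f_e^\pm$ are linear combinations of $z_e$ and $z_e^{-1}$.

\section{Ordering the edges}\label{sec:sched}

Call a vertex \emph{even} if it lies outside $B$ and has even degree $2k$. By (G2), $k\ge2$. A \emph{schedule} is a family of real times $(t_e)_{e\in E}$ with the following properties:
\begin{itemize}
\item at every even vertex, the $k$-th and the $(k+1)$-th smallest times of its edges coincide; we call these two edges the middle pair;
\item every nonempty level set is a simple path, and any two consecutive edges of this path form the middle pair of an even vertex.
\end{itemize}

We need a variant of a theorem from \cite{CKL}.

\begin{lem}\label{lem:CKL}
Let $W$ be a simple 2-connected graph in which all vertices, except possibly a vertex $x$, have degree at least three. Then $W-w$ is 2-connected for some $w\ne x$.
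\end{lem}

\begin{proof}
If $W$ is 3-connected, any $w$ will do. Otherwise choose a separating pair $\{a,b\}$ and a component $U\not\ni x$ of $W-\{a,b\}$ with $|U|$ minimal. The degree condition gives $|U|\ge2$. Take $w\in U$, and suppose that $\{w,w'\}$ is a separating pair.

If some component of $W-\{w,w'\}$ contains neither $a$ nor $b$, then it is adjacent to $w$ and hence lies in $U-w$. This contradicts minimality. Otherwise $\{w,w'\}$ separates $a$ from $b$. Some path joins $a$ to $b$ outside $U$, so $w'\notin U$. Then a component of $U-w$ is adjacent to at most one of $a,b$. It is cut off by $\{w,a\}$ or $\{w,b\}$, which again contradicts minimality.
\end{proof}

\begin{lem}\label{lem:sched}
For every edge $e$, there is a schedule with $t_e<t_f$ for all $f\ne e$.
\end{lem}

\begin{proof}
At first, call all even vertices \emph{active}. A \emph{pocket} of a graph is a nonempty connected set of active vertices with at most one outside neighbor. By (G1), $G$ has no pockets. Give $e=uv$ the first time. We delete every edge as soon as it has received a time in Step~1.

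\textit{Step 1: removal of pockets.} A pocket of $G-e$ contains exactly one end of $e$. It has exactly one outside neighbor, which is not the other end. If some pocket contains $u$, let $U_u$ be a minimal one, let $u^*$ be its neighbor, and let $W_u$ be the subgraph induced on $U_u\cup\{u^*\}$. By minimality, $W_u$ is 2-connected. Define $U_v,v^*,W_v$ in the same way. If both exist, then $U_u\cup U_v$ has two outside neighbors in $G$, which must be $u^*$ and $v^*$. It follows that $W_u$ and $W_v$ are disjoint.

By Lemma~\ref{lem:CKL}, there is $w\in U_u$ such that $W_u-w$ is 2-connected. Choose a neighbor $w'\in U_u$ of $w$, taking $w'=u$ if $u$ is adjacent to $w$. Give the next times to all remaining edges at $w$ except $ww'$. Make these times distinct, except for the middle pair of $w$. This is possible since $2\le k$ and $k+1\le 2k-1$. Declare $w$ inactive, and treat $W_v$ likewise. In the remaining graph $G'$, each active vertex has lost at most one edge.

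We claim that $G'$ has no pocket $U$. Suppose that $U$ meets $W_u-w$. This graph is 2-connected and $w$ is inactive. So either $U$ contains all of it and has the neighbor $w$, or $U$ contains all of it but $w'$ and has the neighbor $w'$. In both cases $u^*\in U$ and the neighbor lies in $U_u$. By the same argument, $U$ cannot also meet $W_v$. Then $U\cup U_u$ has no outside neighbor in $G$ other than $v$, which is impossible. Thus $U$ avoids $W_u$ and $W_v$. But then it is a pocket of $G-e$ and contains $u$ or $v$, a contradiction.

\textit{Step 2: heights.} We construct a version of the $st$-numbering \cite{LEC}. Give distinct heights to all inactive vertices, including those that are not even. Each component of the set of vertices without height has two distinct outside neighbors in $G'$. Join them by a path through the component, give its interior vertices new heights monotone along the path, and repeat. In the end, each active vertex has a higher and a lower neighbor in $G'$.

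\textit{Step 3: times.} We use an open interval of times later than all previous ones, and we process the vertices in order of decreasing height. At the current vertex, the $o$ upward edges already have times, and we assign times to the $l$ downward edges. At an inactive vertex, we use new distinct values.

At an active vertex, the middle pair must occupy the positions $k',k'+1$ among the edges of $G'$, where $k'\in\{k-1,k\}$ and $1\le k'\le o+l-1$. Since $o,l\ge1$, there is $j\in\{1,\dots,o\}$ with $0\le k'-j\le l-1$. Give one downward edge the $j$-th smallest upward time. Give $k'-j$ downward edges new smaller times, and give the others new larger times. All level sets built in this way are paths with monotone height. In particular, the upward times at each vertex are distinct, and we obtain a schedule.
\end{proof}

\section{The linearized problem with independent phases}\label{sec:alg}

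In this section, the $z_e$ are independent variables, $\mathcal R=\bC[z_e^{\pm1}:e\in E]$, and $\bK$ is the field of fractions of $\mathcal R$. All objects are taken at $X^0(z)$, and tangent vectors are elements of $\bK^{3|E|}$. For $\xi\in\bR^E$, the formula
$$
\Bigl|\sum a_mz^m\Bigr|_\xi=\max\{e^{-m\cdot\xi}:a_m\ne0\}
$$
defines a non-Archimedean absolute value on $\bK$. Put
$$
\|\dot X\|_\xi=\max_e\max\bigl(|\theta_e|_\xi,\ e^{-|\xi_e|}|f_e^\pm|_\xi\bigr),
$$
and extend this norm to exterior powers by using the coordinate basis.

Let $\xi_e\ne0$. Then $|1/s_e|_\xi=e^{-|\xi_e|}$ and $|A_{e,v}+i\sign\xi_e|_\xi<1$. The contribution of $e$ to the norm equals the maximal absolute value of $\dot A_{e,u}$, $\dot A_{e,v}$, $\dot s_e/s_e$. Indeed, for $\xi_e>0$ these three quantities equal $2z_ef_e^+$, $2z_ef_e^-$, $-i(\theta_e+z_ef_e^++z_ef_e^-)$ up to smaller terms, by \eqref{form}. The case $\xi_e<0$ is symmetric.

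Call a vector $\chi\in\bK^{|E|+|B|}$ \emph{regular} if, for every irreducible $p\in\mathcal R$, it equals $L\dot X$ for some $\dot X$ without a pole along $p$.

\begin{thm}\label{thm:alg}
Let $T$ be rationally independent. There is $\eps_0>0$ such that every regular $\chi$ with $\mathcal N\chi=0$ and $|\chi|_T,|\chi|_{-T}\le e^{\eps_0}$ is zero.
\end{thm}

Let $F_\eps$ be the preimage under $L$ of the $\bK$-span of all such vectors, with $\eps$ in place of $\eps_0$. These spaces decrease with $\eps$, so $F_\eps=F$ for all small $\eps$. We must prove that $F=\ker L$. Let $\nu=\dim F$. Let $\Pi$ be a generator of $\bigwedge^\nu F$ whose coordinates are coprime elements of $\mathcal R$, and put $\Phi(\xi)=\log\|\Pi\|_\xi$. Explicitly,
\begin{equation}\label{Phi}
\Phi(\xi)=\max_{\iota,m}\Bigl(-m\cdot\xi-\sum_en_{\iota,e}|\xi_e|\Bigr).
\end{equation}
Here $\iota$ runs over the $\nu$-element sets of coordinates, $z^m$ runs over the monomials of $\Pi_\iota$, and $n_{\iota,e}$ is the number of the coordinates $f_e^\pm$ in $\iota$.

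\begin{lem}\label{lem:deg}
$\Phi(T)+\Phi(-T)\le0$.
\end{lem}

\begin{proof}
For small $\eps$, choose a basis $\chi_1,\dots,\chi_l$ of $LF$ consisting of regular vectors with $|\chi_j|_{\pm T}\le e^\eps$. Let $\Pi'$ be the exterior product of their preimages under $L$ and of the vectors $\Gamma\gamma$, where $\gamma$ runs over a constant basis. This product does not depend on the choice of preimages. By regularity it has no poles, so $\Pi'=p\Pi$ with $p\in\mathcal R$.

Now choose preimages with all $\dot A_{e,v}=0$, except for one edge at each $v\in B$. Their norms at $\pm T$ are at most $e^\eps$, and $\|\Gamma\gamma\|_{\pm T}\le1$. Since $|p|_T|p|_{-T}\ge1$, we get $\Phi(T)+\Phi(-T)\le2l\eps$. Let $\eps\to0$.
\end{proof}

\textit{Reduction to a path.} Let $\Sigma$ be a simple path in $G$. Call its complement in $E$ the \emph{outer} edges. Let $\xi_e=0$ on $\Sigma$, and let the outer $\xi_e$ be rationally independent. Put
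$$
\alpha_v=\tfrac12\mathbf 1_B(v)+\sum_{e\ni v}\sign\xi_e .
$$
We call $(\Sigma,\xi)$ \emph{admissible} if $\alpha_v\ne0$ off $\Sigma$, $\alpha_v=0$ at the interior vertices of $\Sigma$, and $\alpha_v\ne\pm1$ at its ends.

Fix an admissible pair. On the outer edges, use the coordinates $\theta_e$ and $z_e^{\sign\xi_e}f_e^\pm$. An element of $\bK$ of absolute value at most one has a residue in the field $\bC(z_e:e\in\Sigma)$, which we denote by a bar. Multiply $\Pi$ by a monomial in the outer variables so that its norm is one. The residue $\bar\Pi$ is nonzero, and its coordinates are Laurent polynomials.

Subtract $i/2$ from $A_{bb}$ for $b\in B$. This shifts $R^{-1}$ by a constant and so preserves the equation $\dot R=0$. The block of $A$ on the vertices off $\Sigma$ now has the residue $-i\diag\alpha$, and it is inverted by a convergent Neumann series. Eliminating these vertices, we get
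$$
R_{bb}=m_b+w_b^\top(A_\Sigma+A')^{-1}w_b,\qquad A_\Sigma=\sum_{e\in\Sigma}A_e,\qquad\overline{A'}=-i\diag\alpha .
$$
Here $m_b$, $w_b$ and $A'$ involve only the outer edges. The component of $w_b$ at $v\in\Sigma$ is a sum over the walks from $b$ that first meet $\Sigma$ at their end $v$. A walk contributes the product of $s_f^{-1}$ over its edges and of $A_{uu}^{-1}$ over its vertices $u\ne v$. If $b\in\Sigma$, there is only the trivial walk, and $m_b=0$.

The absolute value of a term is $e^{-\text{length}}$, where an edge $f$ has length $|\xi_f|$. There is a unique shortest walk. Let $v_b$ be its end and $\pi_b$ its term. The logarithmic variation of every term is a linear form of norm at most one. Let $\ell_b$ be the residue of $\dot\pi_b/\pi_b$; it is a form in the outer coordinates with constant coefficients. Then
$$
\dot R_{bb}/\pi_b^2=\eta_b+\mu_b,\qquad\eta_b:=\dot m_b/\pi_b^2,
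$$
where the coefficients of $\eta_b$ depend only on the outer variables, $\mu_b$ has norm at most one, and
\begin{equation}\label{mu}
\bar\mu_b=2\psi_{v_b}\ell_b-\psi^\top\bigl(\dot A_\Sigma+\overline{\dot A'}\bigr)\psi,\qquad\psi:=(A_\Sigma-i\diag\alpha)^{-1}\mathbf 1_{v_b}.
\end{equation}
The last inverse exists, since the matrix is diagonal and invertible when $z_e=0$ on $\Sigma$.

Next, substitute $z_e=\omega_e\zeta^{n_e}$ for $e\in\Sigma$, with positive integers $n_e$ and generic $\omega_e\in\bC^*$. Let $\mathcal E$ be the vector bundle over the $\zeta$-sphere with the following local sections. The coordinates $f_e^\pm$, $e\in\Sigma$, may have poles of order at most $n_e$ at $0$ and $\infty$, and no other poles are allowed. Let $K\subset\mathcal E$ be the subsheaf of sections for which all $\bar\mu_b$, $b\in B$, have no poles in $\bC^*$. It is a vector bundle, and it coincides with $\mathcal E$ near $0$ and $\infty$.

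\begin{lem}\label{lem:loc}
(i) Over $\bC^*$, the multivector $\bar\Pi$ is a holomorphic section of $\bigwedge^\nu K$.

(ii) $K$ is a direct sum of line bundles of nonpositive degrees.
\end{lem}

\begin{proof}
(i) Embed $F$ into a larger space by adding the coordinates $\eta_b$, $b\in B$. The coordinates of the image $\Pi^+$ of $\Pi$ are Laurent polynomials in the variables of $\Sigma$, with coefficients rational in the outer variables. On $F$ we have $\eta_b=-\mu_b$. So $\Pi^+$ has norm one, and its residue is a Laurent polynomial multivector in the $\nu$-th exterior power of the graph of $(-\bar\mu_b)_{b\in B}$. Over $\bC[\zeta^{\pm1}]$, the polynomial vectors in this graph form a direct summand. It projects isomorphically onto the module of sections of $K$ over $\bC^*$. This proves (i).

(ii) By Grothendieck's theorem \cite{Gro}, $K$ is a sum of line bundles. So it suffices to show that a global section vanishing at $\infty$ is zero. In such a section, only the coordinates $f_e^\pm$, $e\in\Sigma$, can be nonzero, and their exponents lie in $[-n_e,n_e-1]$. Fix $b\in B$. By \eqref{mu}, $\psi^\top\dot A_\Sigma\psi$ has no poles in $\bC^*$.

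The vertex $v_b$ divides $\Sigma$ into two branches $j=1,2$, one of which may be empty. Let $Z_j$ be the product of the $z_e$ over the $j$-th branch, and let $N_j$ be its degree in $\zeta$. At the interior vertices, $\alpha_v=0$, so waves pass without reflection. At the ends, they are reflected with the coefficients $\varrho_j=(1-\alpha)/(1+\alpha)\in\bC\setminus\{0,-1\}$. Put
$$
p_j=1+\varrho_jZ_j^2,\qquad p=1-\varrho_1\varrho_2Z_1^2Z_2^2.
$$
Orient each edge away from $v_b$, which at most interchanges $f_e^\pm$. Let $y_e$ be the product of the variables between $v_b$ and $e$. On an edge $e$ of the $j$-th branch, the two amplitudes of $\psi$ in \eqref{form} are $ip_{3-j}/(2p)$ times $y_e$ and $\varrho_jZ_j^2/(y_ez_e)$. Hence
\begin{equation}\label{path}
\psi_{v_b}=\frac{ip_1p_2}{2p},\qquad\psi^\top\dot A_\Sigma\psi=-\frac{p_2^2\sigma_1+p_1^2\sigma_2}{2p^2},\qquad
\sigma_j=\sum_{e}\Bigl(y_e^2z_ef_e^++\frac{\varrho_j^2Z_j^4f_e^-}{y_e^2z_e}\Bigr),
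\end{equation}
where the sum is over the $j$-th branch.

The terms of $\sigma_j$ have their exponents in pairwise disjoint subintervals of $[0,4N_j-1]$. So the numerator in \eqref{path} is a polynomial of degree less than $\deg p^2$. It is divisible by $p^2$, hence it vanishes. For generic $\omega$, the polynomials $p_1,p_2$ are coprime, and $\deg\sigma_j<\deg p_j^2$ on a nonempty branch. Therefore $\sigma_1=\sigma_2=0$, and all $f_e^\pm$ vanish.
\end{proof}

Since $\Phi(T)\in\mathbb Z^E\cdot T$, we can normalize the original $\Pi$ by a monomial so that $\Phi(T)=0$.

\begin{lem}\label{lem:box}
Every monomial $z^m$ of $\Pi_\iota$ satisfies $|m_e|\le n_{\iota,e}$ for all $e\in E$.
\end{lem}

\begin{proof}
Take a schedule and put $\xi_e(t)=T_e(t-t_e)$. Let $t^*$ be one of its times, with the level path $\Sigma$. Move the distinct times slightly into general position. Since $T$ is rationally independent, the outer numbers $\xi_e(t^*)$ become rationally independent for every $t^*$. The pair $(\Sigma,\xi(t^*))$ is then admissible. At even vertices this follows from the definition of a schedule, and at the other vertices from parity and the term $\frac12$ in $\alpha_v$.

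By \eqref{Phi}, the function $\varphi(t)=\Phi(\xi(t))$ is convex between the times of the schedule. At $t^*$, its slope jumps by $\bar\Phi(T)+\bar\Phi(-T)$. Here $\bar\Phi$ is defined by \eqref{Phi} for $\bar\Pi$, using only the edges of $\Sigma$.

Suppose that this jump is negative. By continuity and homogeneity, $\bar\Phi(n)+\bar\Phi(-n)\le-1$ for some positive integers $n=(n_e)$. Choose $\omega$ so that the substitution leaves $\bar\Pi$ nonzero. By Lemma~\ref{lem:loc}(i), $\zeta^{\bar\Phi(n)}\bar\Pi$ is then a global section of $\bigwedge^\nu K$ that vanishes at $\infty$. This contradicts Lemma~\ref{lem:loc}(ii). Hence $\varphi$ is convex on $\bR$.

Its slopes at $+\infty$ and $-\infty$ are $\Phi(T)=0$ and $-\Phi(-T)$. The latter is nonnegative by Lemma~\ref{lem:deg}, so $\varphi$ is constant. On some interval we have $\varphi(t)=m\cdot\xi(t)$ with $m\in\mathbb Z^E$. Then $m\cdot T=0$, so $m=0$ and $\varphi\equiv0$.

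Apply this to the schedule of Lemma~\ref{lem:sched}, and let $t_e\to-\infty$. Homogeneity and continuity give $\Phi(\mathbf 1_e)=0$. The reversed schedule gives $\Phi(-\mathbf 1_e)=0$. By \eqref{Phi}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
In the coordinates $(\theta_e,z_ef_e^\pm)$, the multivector $\Pi$ has no negative powers, by Lemma~\ref{lem:box}. Its value $\Pi_0$ at $z=0$ is nonzero, since $\Phi(T)=0$. It is decomposable and so defines a subspace $F_0\subset\bC^{3|E|}$ of dimension $\nu$. In these coordinates, $L$ has a surjective value at $z=0$. We show that its components $\chi_b,\chi_e$ vanish on $F_0$. This gives $\nu\le\dim\ker L$, that is, $F=\ker L$.

Take $\xi$ with positive rationally independent components. If a form of norm one vanishes on $F$, then its residue vanishes on $F_0$. Expand $R_{ab}$ over walks as above. The equation $\dot R_{bb}=0$ gives $\chi_b=0$ on $F_0$. For a simple path $P$ joining distinct $a,b\in B$, take $\xi$ small on $P$ and large elsewhere. Then $P$ is the shortest walk, and the logarithmic variation of its term is $-\frac12(\chi_a+\chi_b+\sum_{f\in P}\chi_f)$. With the notation $\chi(P)=\sum_{f\in P}\chi_f$, we obtain
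\begin{equation}\label{R1}
\chi(P)=0\quad\text{on }F_0.
\end{equation}

Now let an interior vertex $w\notin B$ divide $P$ into the parts $P_a$ and $P_b$. Suppose that there is an edge $e=ww'$ with $w'\notin P$. Take $\Sigma=\{e\}$, and take the outer $\xi_f$ positive, small on $P$ and large elsewhere. This pair is admissible by (G2), and the shortest walks from $a$ and $b$ to $\Sigma$ are $P_a$ and $P_b$. Let $n_e=1$.

By Lemmas~\ref{lem:loc}(i) and~\ref{lem:box}, $\bar\Pi$ is a global section of $\bigwedge^\nu K$, with the value $\Pi_0$ at $\zeta=0$. By Lemma~\ref{lem:loc}(ii), it belongs to the $\nu$-th exterior power of the space of global sections of $K$. On each such section, $\ell_a-\ell_b$ is constant, and $\bar\mu_a-\bar\mu_b=2\psi_w(\ell_a-\ell_b)$ has no poles in $\bC^*$. But $\psi_w$ has such poles by \eqref{path}. So $\ell_a=\ell_b$ on these sections, and hence on $F_0$. The shift of the entries $A_{vv}$, $v\in B$, plays no role here, since $\dot A_{vv}=0$ on $F_0$. We have $\chi(P_a)=-2\ell_a+\dot A_{ww}/A_{ww}$ on $F_0$, and similarly for $b$. Thus $\chi(P_a)=\chi(P_b)$, and \eqref{R1} yields
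\begin{equation}\label{R2}
\chi(P_a)=0\quad\text{on }F_0.
\end{equation}

The assumption about $w'$ can be dropped. Shorten $P_a$ by passing from $w$ directly to its neighbor that is closest to $a$ along $P_a$, and shorten $P_b$ in the same way. By \eqref{R1}, this changes neither $\chi(P_a)$ nor $\chi(P_b)$. The new path contains exactly two neighbors of $w$, and (G2) provides a third one.

By (G1), each edge lies on a path $P$ with ends in $B$ and no interior vertex in $B$. By \eqref{R1} and \eqref{R2}, all partial sums of $\chi$ along $P$ vanish on $F_0$. Hence so does each $\chi_e$.
\end{proof}

\section{Passage to entire functions}\label{sec:entire}

From now on, $T$ is rationally independent and $\eps=\eps_0/3$. For unimodular numbers $\omega_e$, put $z(\rho)=(\omega_ee^{i\rho T_e})_{e\in E}$. A nonzero Laurent polynomial does not vanish identically on this curve. The zeros of $J$ on the curve are real. Any two of the functions $s_e$ have at most one common zero on it. So, by Lemma~\ref{lem:free}, $\Gamma$ is injective at $X^0(z(\rho))$ for all but finitely many $\rho$.

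\begin{thm}\label{thm:liou}
Let $Y$ be an entire vector function with $|Y(\rho)|\le C(1+|\rho|)e^{(6\TT+\eps)|\im\rho|}$. Put $\chi=Y/J^2$, where $J$, $L$, $\mathcal N$ are taken at $X^0(z(\rho))$. Suppose that $\mathcal N\chi=0$, and that $\chi=L\dot X$ with a holomorphic $\dot X(\rho)$ near every point outside a finite set. Then $Y=0$.
\end{thm}

\begin{proof}
The rows in $\mathcal R^{3|E|}$ that annihilate $\ker L$ form a finitely generated module. Write its generators as $l_jL$ with rational rows $l_j$. A rational vector $\chi$ is regular if all $l_j\chi$ belong to $\mathcal R$. Indeed, the localization of $\mathcal R$ at an irreducible $p$ is a discrete valuation ring, and over this ring $\ker L$ is a direct summand.

Suppose that $Y\ne0$. The functions $h_j=l_j\chi$ have only finitely many poles. Multiply $Y$ by a polynomial that removes them, and by the Fourier transform of a nonzero function from $C_0^\infty(-\eps,\eps)$. Then the $h_j$ are entire quotients of functions of exponential type, so they have exponential type. They decay rapidly on distant horizontal lines. By the Paley--Wiener theorem,
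$$
U(\rho):=(Y,h)(\rho)=\int\check U(t)e^{i\rho t}\,dt
$$
with a smooth compactly supported $\check U$. The component $\check Y$ is supported in $|t|\le6\TT+2\eps$.

After clearing denominators, $\mathcal NY=0$ and $J^2h_j=l_jY$ become finitely many linear relations for $U$ with coefficients in $\mathcal R$. Let $k$ bound all exponents in these coefficients. Multiplication by $z(\rho)^m$ shifts $\check U$ by $m\cdot T$ and multiplies it by $\omega^m$. Hence, for every real $s$, the formal series
$$
U_s=\sum_{m\in\mathbb Z^E}\omega^{-m}\check U(m\cdot T+s)z^m
$$
satisfies the same relations.

Put $t_0=\min\operatorname{supp}\check Y$ and
$$
\mathcal M_n=\{m\in\mathbb Z^E:\ |m|_\infty\le n,\ t_0<m\cdot T<t_0+\eps\}.
$$
By equidistribution, $|\mathcal M_n|\ge cn^{|E|-1}$ for large $n$, with $c>0$. Choose $\eta\in(0,\eps)$, smaller than all gaps between the numbers $m\cdot T$ for $m\in\mathcal M_n$, such that $\check Y(t_0+\eta)\ne0$. Consider the series $U_s$ with $s=t_0+\eta-m\cdot T$, $m\in\mathcal M_n$; here $|s|<\eps$. Their $Y$-coefficients on $\mathcal M_n$ form a triangular array with nonzero diagonal, so they are linearly independent.

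All these series are supported in one slab $|m\cdot T|\le C$. The slab has only $O(n^{|E|-2})$ lattice points with $n<|m|_\infty\le n+2k$. So, for large $n$, a nontrivial linear combination vanishes at all these points. Its truncation to $|m|_\infty\le n$ is a Laurent polynomial solution of the relations, with $Y\ne0$ and $|Y|_{\pm T}\le e^{6\TT+3\eps}$. Since $|J|_{\pm T}=e^{3\TT}$, the regular vector $Y/J^2$ contradicts Theorem~\ref{thm:alg}.
\end{proof}

The next proposition carries this high-energy statement over to all energies.

\begin{prop}\label{prop:low}
Let $q_n,\tilde q_n$ be bounded sequences of potentials on the graphs with lengths $T^n\to T$, and let $a_n>0$. Suppose that $a_n\hat R_n\to0$ in $L_{2,\mathrm{loc}}(\bR+i\tau)$, and that $a_nY_n\to Y$ locally uniformly, where $|Y(\rho)|\le Ce^{6\TT|\im\rho|}$. Then $Y=0$.
\end{prop}

\begin{proof}
Suppose that $Y\ne0$. Let $g_N$ be the multiple of $\sin^N(\eps\rho/N)$ with $\sup_\bR|g_NY|=1$. Then $|g_NY|\le e^{(6\TT+\eps)|\im\rho|}$, and $g_NY$ has a zero of order at least $N$ at the origin. Hence $g_NY\to0$ locally uniformly. So real points $\rho_N$ with $|g_NY|(\rho_N)\ge\frac12$ tend to infinity. Along a subsequence, $(g_NY)(\rho_N+\rho)$ converges to an entire function $Y^\infty\ne0$ with the same bound.

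Choose $n=n(N)$ growing fast enough. We shift all functions by $\rho_N$ and put $g=a_ng_N$. Then $gY_n\to Y^\infty$ locally uniformly, and $g\hat R_n\to0$ in $L_{2,\mathrm{loc}}(\bR+i\tau)$. By \eqref{asym}, along a further subsequence both $X_n$ and $\tilde X_n$ converge locally uniformly to $X^0(z(\rho))$ for some $\omega$. Where $J\ne0$, we thus have
$$
g\,\bigl(I(X_n)-I(\tilde X_n)\bigr)/I(X_n)\to\chi:=Y^\infty/J^2 .
$$

Let $\Gamma$ be injective at $X^0(z(\rho_0))$. Take a small complex submanifold $\mathcal S\subset SL_2(\bC)^E$ through this point, whose tangent space is complementary to the range of $\Gamma$. By the inverse function theorem, each nearby $X$ is the image under \eqref{gauge} of a point $\pi(X)\in\mathcal S$, where $\pi$ is a holomorphic submersion. We have $I=I\circ\pi$ and $R=R\circ\pi$. Since $\dim\mathcal S=|E|+|B|$ and $L$ is onto, $I$ is a local coordinate system on $\mathcal S$ wherever $J\ne0$.

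It follows that $g\,(\pi(X_n)-\pi(\tilde X_n))$, written in a chart of $\mathcal S$, converges uniformly on a small circle around $\rho_0$ that avoids the zeros of $J$. By the maximum principle, it converges inside the circle too. Lifting the limit by a holomorphic right inverse of $d\pi$, we get a holomorphic $\dot X$ with $L\dot X=\chi$ near $\rho_0$. For $\im\rho_0=\tau$, the same coordinates show that $g\hat R_n\to\mathcal N\chi$. Hence $\mathcal N\chi=0$, and Theorem~\ref{thm:liou} gives $Y^\infty=0$, a contradiction.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Proposition~\ref{prop:low} for constant sequences gives $Y=0$, that is, $I(X)=I(\tilde X)$. Choose a spanning tree and a vertex $b\in B$. Define $t_b=1$, and $t_ut_v=S_e/\tilde S_e$ for the edges $e=uv$ of the tree. The functions $t_v(\la)$ are meromorphic, are real on $\bR$, and tend to $1$ as $\la\to-\infty$. Induction along the tree gives $\tilde A_{vv}=t_v^2A_{vv}$.

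The functions $-\rho A_{vv}$ and $-\rho\tilde A_{vv}$ are nonconstant Herglotz functions of $\la$. Their zeros and poles are real and simple. So at a zero or a pole of $t_v$, one of them has a zero and the other has a pole. Near such a point their ratio is negative on $\bR$, which contradicts $t_v^2\ge0$. Hence $t_v$ is an entire function of order at most $\frac12$ without zeros, and $t_v\equiv1$. The equality of the $I_e$ now gives $S_e=\tilde S_e$ on all edges. Thus $A=\tilde A$, which proves the first assertion.

Put $\kappa_{e,u}=\hat C_e/S_e$ and $\kappa_{e,v}=\hat S_e'/S_e$. Then $\sum_{e\ni v}\kappa_{e,v}=0$ at every vertex. At the $n$-th zero $\la_0$ of $S_e$, we have $C_eS_e'=\tilde C_e\tilde S_e'=1$, and both $C_e$ and $\tilde C_e$ have the sign $(-1)^n$. So $\kappa_{e,u}$ has a pole at $\la_0$ if and only if $\kappa_{e,v}$ does. Neither has a pole if $H_e=\tilde H_e$, because $x-1/x$ is injective on each half-line.

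The edges with a pole at a given point therefore form a subgraph without vertices of degree one. If it were nonempty, it would contain a resonant cycle with $H_e\ne\tilde H_e$ on all its edges. Hence there are no poles. So $q_e$ and $\tilde q_e$ have the same Dirichlet eigenvalues and norming constants, and $q_e=\tilde q_e$ by the classical uniqueness theorem \cite{FY}.
\end{proof}

We also need the linearized version of this argument.

\begin{lem}\label{lem:lin}
Let $E_0$ meet every cycle, and let $q\in B_Q$. Let $\dot X(\rho)$ be tangent at $X(\rho)$, with $\dot C_e,\dot S_e,\dot C_e',\dot S_e'$ entire in $\la$ and the entries of $\rho\dot X_e$ in $PW(T_e)$. If $L\dot X=0$ and $\dot H_e=0$ for $e\in E_0$, then $\dot X=0$.
\end{lem}

\begin{proof}
The relations \eqref{Gam} hold with $C_e,S_e,C_e',S_e'$ in place of $c_e,s_e,r_e,d_e$ and with meromorphic functions $D_v(\la)$, $\kappa_{e,v}(\la)$. By \eqref{coord}, these functions are quotients of entire functions of exponential type in $\rho$. They are bounded for $|\im\rho|\ge\tau$ and tend to zero as $\im\rho\to\infty$. By the Phragm\'en--Lindel\"of theorem, each of them vanishes if it has no poles.

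Suppose that $D$ has a pole at $\la_0$, of maximal order $k\ge1$, with the leading coefficients $a_v$. If $S_e(\la_0)\ne0$ for $e=vw$, then the formula for $\dot S_e$ gives $a_w=-a_v$. Express $\kappa_{e,v}$ from the formulas for $\dot C_e$ and $\dot S_e'$, and take the terms of order $k+1$ in $\sum_{e\ni v}\kappa_{e,v}=0$. We get
$$
\sum_{e=vw:\ S_e(\la_0)=0}(a_v-a_w)\operatorname*{Res}_{\la=\la_0}\rho A_{e,v}=0 .
$$
These residues are nonzero and have the same sign. So, if $|a_v|$ is maximal, then $|a_w|=|a_v|$ for all neighbors $w$ of $v$. Thus $|a_v|$ is constant. It vanishes on $B$, a contradiction. Hence $D=0$.

Now $\dot S_e=0$, $\dot C_e=\kappa_{e,u}S_e$ and $\dot S_e'=\kappa_{e,v}S_e$. At a zero of $S_e$, we have $S_e'\dot C_e+C_e\dot S_e'=0$ and $C_e+S_e'\ne0$. So $\kappa_{e,u}$ and $\kappa_{e,v}$ have the same poles, and they have none if $e\in E_0$. The cycle argument from the previous proof excludes all poles. Hence $\kappa=0$.
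\end{proof}

\section{Uniform stability}\label{sec:stab}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The left inequality in \eqref{main} was obtained in Section~\ref{sec:prelim}. Suppose that the right one fails in every neighborhood of $T$. Then there are lengths $T^n\to T$ and potentials $q_n,\tilde q_n\in B_Q$ with $\|\hat q_n\|>n\delta_n$. Put
$$
a_n=\|\hat q_n\|^{-1},\qquad u_n=a_n\rho\hat X_n .
$$
By Lemma~\ref{lem:edge}, the entries of $u_n$ on the edge $e$ are bounded in $PW(T_e^n)$, and the $L_2$-norm of the entries $s,d$ of $u_n$ is bounded from below.

\smallskip

\textit{Step 1: $u_n\to0$ locally uniformly.} Along a subsequence, $q_n\to q$ and $\tilde q_n\to\tilde q$ weakly (after extension by zero), and $u_n\to u$ locally uniformly. The functions $C_e,S_e,C_e',S_e'$ are weakly continuous in the potential, and $\delta_n\to0$. So $q$ and $\tilde q$ have the same data, and $q=\tilde q$ by Theorem~\ref{thm:uniq}. Therefore $\dot X=u/\rho$ is tangent at $X(\rho)$, and $a_nY_n\to J^2L\dot X$. The bound $|a_nY_n|\le C\exp(6\sum_eT_e^n|\im\rho|)$ holds by Lemma~\ref{lem:edge}. Proposition~\ref{prop:low} gives $L\dot X=0$, and Lemma~\ref{lem:lin} gives $u=0$.

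\smallskip

\textit{Step 2: choice of a frequency.} Take the entries $c,s,d$ of $u_n$ as $\dot c,\dot s,\dot d$ at the free point with $z_e=\exp(i\rho T_e^n)$. Define $\gamma_n=(D,\kappa)$ and $\chi_n$ by \eqref{coord} and the formulas following it. The function $\gamma_n$ belongs to the Hardy classes $H^2$ of both half-planes $\pm\im\rho>\tau$. So $\gamma_n(\cdot+i\tau)$ and $\gamma_n(\cdot-i\tau)$ are orthogonal in $L_2(\bR)$. On the line $\im\rho=\tau$, the entries $\dot s,\dot d$ are linear combinations of $\gamma_n$ and $\chi_n$ with bounded coefficients. Hence
$$
W_n(t):=|\chi_n(t+i\tau)|+|\gamma_n(t+i\tau)-\gamma_n(t-i\tau)|
$$
is bounded from below in $L_2(\bR)$. By Step~1, $W_n\to0$ locally uniformly. Put
\begin{align*}
u_n^*(t)&=\sup_{s\in\bR}\frac{|u_n(s)|}{(1+|s-t|)^{3/4}},\\
\delta_n^*(t)^2&=a_n^2\int_\bR\frac{|(\rho\hat R_n)(s+i\tau)|^2+\sum_{e\in E_0}|s\hat H_{e,n}(s^2)|^2}{(1+|s-t|)^2}\,ds .
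\end{align*}
The Plancherel--P\'olya inequality gives $\|u_n^*\|_{L_2}\le C$. Also $\|\delta_n^*\|_{L_2}\le Ca_n\delta_n\to0$. By the Phragm\'en--Lindel\"of theorem, on the edge $e$ we have
\begin{equation}\label{PL}
|u_n(t+\rho)|\le Cu_n^*(t)(1+|\rho|)^{3/4}e^{T_e^n|\im\rho|}.
\end{equation}
In particular, $W_n\le Cu_n^*$.

Choose a small $c>0$ and a slowly growing sequence $K_n\to\infty$. For large $n$, the integral of $W_n^2-c^2(u_n^*)^2-K_n(\delta_n^*)^2$ over $|t|>K_n$ is positive. So there are points $t_n$ such that
\begin{equation}\label{tn}
|t_n|\to\infty,\qquad W_n(t_n)>c\,u_n^*(t_n),\qquad\delta_n^*(t_n)/u_n^*(t_n)\to0 .
\end{equation}

\smallskip

\textit{Step 3: the limit at high frequency.} Along a subsequence, $\exp(it_nT_e^n)\to\omega_e$, and $u_n(t_n+\rho)/u_n^*(t_n)$ converges locally uniformly to an entire function $\dot X(\rho)$. By \eqref{asym}, $\dot X$ is tangent at $X^0(z(\rho))$. By \eqref{tn}, it satisfies $\mathcal NL\dot X=0$, and $\dot c_e=\dot d_e$ for $e\in E_0$. In view of \eqref{PL}, Theorem~\ref{thm:liou} applies to $Y=J^2L\dot X$. Hence $L\dot X=0$, and $\dot X=\Gamma\gamma$ with $\gamma(\rho)$ given by \eqref{coord}.

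The function $\gamma$ is a quotient of entire functions of exponential type, and it is $O(|\rho|^{3/4})$ for $|\im\rho|\ge\tau$. Its poles lie among the finitely many points where $\Gamma$ is not injective. Therefore $\gamma$ is rational.

For $e\in E_0$, the relations \eqref{Gam} and $\dot c_e=\dot d_e$ give
$$
2(D_u-D_v)c_e+(\kappa_{e,u}-\kappa_{e,v})s_e=0 .
$$
The functions $c_e$ and $s_e$ are linearly independent over the rational functions of $\rho$, so $\kappa_{e,u}=\kappa_{e,v}$. If $\gamma$ had a pole, its leading coefficient there would lie in the kernel of $\Gamma$. Lemma~\ref{lem:free} would give a cycle on which this coefficient satisfies $\kappa_{e,u}=-\kappa_{e,v}\ne0$. This is impossible, since the cycle meets $E_0$.

Thus $\gamma$ is a polynomial of sublinear growth, that is, a constant. Consequently,
$$
W_n(t_n)/u_n^*(t_n)\to|(L\dot X)(i\tau)|+|\gamma(i\tau)-\gamma(-i\tau)|=0,
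$$
which contradicts \eqref{tn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unst}]
Orient the edges of the given cycle along it. By Dirichlet's approximation theorem, there are sequences $k_e\in(\pi/T_e)\mathbb N$, one for each edge of the cycle, such that $k_e\to\infty$ and all differences $k_e-k_f$ tend to zero. Fix a small $h>0$ and put $h_e=hT_e/k_e$. Let $q=0$ off the cycle, and on the cycle let
$$
q_e(x)=-2\frac{d^2}{dx^2}\log\Bigl(1+(e^{h_e}-1)\frac2{T_e}\int_0^x\sin^2k_es\,ds\Bigr).
$$
Then $q_e$ has zero mean, and $q_e(x)=-4h\sin2k_ex+o(1)$ uniformly. So $q\in B_Q$, and $\|q\|$ stays away from zero.

This is the classical isospectral deformation of the zero potential \cite[Ch.~5]{PT}. It preserves $S_e$ and changes only the norming constant at $k_e^2$. The residue $2k_e^2/T_e$ of $\rho A_{e,v}$ at $\la=k_e^2$ is multiplied by $e^{h_e}$ at the initial vertex of $e$ and by $e^{-h_e}$ at its terminal vertex. Hence, for $\tilde q=0$, the matrix $\rho\hat A$ is diagonal and vanishes off the cycle. At the vertex between an incoming edge $f$ and an outgoing edge $e$, its entry is
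$$
\frac{2hk_e+O(1)}{\rho^2-k_e^2}-\frac{2hk_f+O(1)}{\rho^2-k_f^2}.
$$
The norm of this function in $L_2(\bR+i\tau)$ is $O(|k_e-k_f|+k_e^{-1})$, which tends to zero. Finally, $\rho^2\hat M=-(A^{-1}\rho\hat A\,\tilde A^{-1})_{BB}$, and $\hat H_e=0$ for $e\in E_0$. Therefore $\delta\to0$.
\end{proof}

\end{document}
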